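\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\title{The Alt--Burmester Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there are $4326$, $1112$, $201$, $30$ and $6$ four-bar mechanisms through $M$ generic poses and $10-2M$ generic points, for $M=1,\dots,5$. The first case is Alt's problem, and we show that its Galois group is $S_3\wr S_{1442}$. No computer calculation is used. The two hardest counts take three steps. We show that the coupler curves with three given nodes form a linear space. We use this to list the eight divisors of reducible coupler curves. We then express both counts through the degrees of these divisors.
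\end{abstract}

\section{Introduction}

A four-bar mechanism can be asked to carry its coupler point through a given \emph{point}. It can also be asked to reach a given \emph{pose}, which is a point together with an orientation of the coupler. A mechanism with a frame on its coupler has ten parameters. A point imposes one condition and a pose imposes two, so $M$ poses and $10-2M$ points leave finitely many mechanisms, for $1\le M\le5$. These are the finite \emph{Alt--Burmester problems}.

The case $M=5$ is classical \cite{Bur}. The case $M=1$ is Alt's nine-point problem \cite{Alt}. Wampler, Morgan and Sommese found $1442$ coupler curves numerically \cite{WMS}, each traced by three mechanisms. Brysiewicz \cite{Br} recently proved this count, using a mixed volume computation and interval certification of $4096$ escaping solutions. The cases $M=2,3,4$ were solved numerically by Brake, Hauenstein, Murray, Myszka and Wampler \cite{BHMMW}, and we know of no earlier proof of those counts. We settle the whole range.

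\begin{theorem}\label{thm:counts}
The number $n_M$ of complex four-bar mechanisms through $M$ generic poses and $10-2M$ generic points is as follows.
\[
\begin{array}{c|ccccc}
M&1&2&3&4&5\\\hline
n_M&3\cdot1442&1112&201&30&6\\
\text{labeled mechanisms}&8652&2224&402&60&12
\end{array}
\]
\end{theorem}

We also show that relabeling and Roberts cognates are the only structure on the solutions of Alt's problem. For numerical work on the monodromy of these problems, see \cite{HRS,DKPR}. We do not determine the groups for $M\ge2$.

\begin{theorem}\label{thm:galois}
The Galois group of Alt's problem is $S_{1442}$ on the coupler curves and $S_3\wr S_{1442}$ on the labeled mechanisms.
\end{theorem}

We do not assume the count of \cite{Br}. It comes out of the same census of reducible curves as $n_2$:
\begin{align*}
4\cdot1442&=\underbrace{0\cdot308}_{\cB_1}+\underbrace{2380}_{\cB_2}+2\bigl(\underbrace{2\cdot487}_{\cB_3}+\underbrace{3\cdot144}_{\cB_4}+\underbrace{288}_{\cB_5}\bigr),\\
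1112&=\underbrace{2\cdot78}_{\cB_1}+\underbrace{660}_{\cB_2}+2\bigl(\underbrace{2\cdot56}_{\cB_3}+\underbrace{3\cdot12}_{\cB_4}\bigr).
\end{align*}

\subsection{Discussion}
From \cite{Br} we take the symmetric coordinates on mechanisms and the description of coupler curves by involutions. Describing a coupler curve by its nodes and their circumcircle goes back to Roberts \cite{Rob} and Cayley \cite{Cay}. The linearity we exploit is also visible in the chart of \cite[\S4.2]{Br}, where the equation is affine-linear in $t_1,t_4,t_7$. Reading a count off the reducible fibres of a one-parameter family is the method used by Caporaso and Harris for rational curves \cite{CH}. The first-order analysis of pencils of quadrics with a common plane follows \cite{AV}. The plan of proof for Theorem~\ref{thm:galois} is that of Harris \cite{Har}.

\subsection{Outline of paper}
Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:nodes} parametrizes coupler curves by their nodes. Section~\ref{sec:class} classifies the reducible limits. Section~\ref{sec:book} finds their weights and Section~\ref{sec:details} counts them. Section~\ref{sec:poses} treats $M\ge3$ and ends with the proof of Theorem~\ref{thm:counts}. Section~\ref{sec:galois} proves Theorem~\ref{thm:galois}.

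\section{Poses, mechanisms, and coupler curves}\label{sec:setup}

\subsection{Isotropic coordinates}
We compactify the plane to $S=\PP^1_z\times\PP^1_w$, where $z=x+iy$ and $w=x-iy$. Polynomials are read as bihomogeneous forms, and bidegree $(i,j)$ means degree $i$ in $z$ and $j$ in $w$. A \emph{ruling} is a vertical line $z=\mathrm{const}$ or a horizontal line $w=\mathrm{const}$. The rulings at infinity are $z_\infty$ and $w_\infty$. They meet at $o=(\infty,\infty)$, and we put $N_0=z_\infty w_\infty$. A \emph{circle} is a curve of bidegree $(1,1)$. The \emph{mirror image} of an object is obtained by exchanging $z$ and $w$. Double subscripts on coordinates denote differences: $z_{ij}=z_i-z_j$.

\subsection{Four-bar mechanisms}
A pose is a triple $(z,w,\theta)\in\CC^2\times\CC^\times$. A link joining the ground to the coupler confines the pose to a \emph{dyad}
\begin{equation}\label{eq:dyad}
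(z+x\theta-a)(w+\tilde x/\theta-\tilde a)=r .
\end{equation}
A mechanism with a coupler frame is an unordered pair of dyads, and a \emph{labeled} one is an ordered pair. As usual, $n_M$ counts mechanisms in a dense open set which excludes the degenerate ones. By a dimension count, shrinking this set does not change $n_M$.

Let $\cC\subset\PP^{15}$ be the closure of the set of coupler curves, which have bidegree $(3,3)$. We use two geometric facts from \cite[\S3]{Br}; the first includes Roberts' cognate theorem.
\begin{itemize}
\item[(F1)] A generic labeled mechanism, without frame, has coordinates $(\alpha,\beta,\rho)\in\CC^9$ in which its configuration curve $E$ and its coupler point are
\[
\textstyle\sum a_i=\sum\tilde a_i=1,\quad a_i\tilde a_i=\rho_i\ \ (i=1,2,3),\qquad z=\sum\alpha_ia_i,\quad w=\sum\beta_i\tilde a_i.
\]
Permuting the indices gives all labeled mechanisms with this coupler curve. They form three mechanisms, and in the $k$th one $\theta$ is a constant multiple of $a_k$.
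\item[(F2)] Let $\tau$ be a fixed-point-free involution of a smooth curve of genus one. If $z,w$ are functions with pole divisors $D,\tau D$ of degree three, consisting of six distinct points, then the image of $(z,w)$ is a coupler curve.
\end{itemize}
Let $\{i,j,k\}=\{1,2,3\}$. On $E$ there is a point $P_k$ where $a_i,a_j$ have poles and $(z,w)=(\infty,\beta_k)$. There is also a point $P_k'$ where $\tilde a_i,\tilde a_j$ have poles and $(z,w)=(\alpha_k,\infty)$. The equations give
\begin{equation}\label{eq:div}
\dv a_k=P_i'+P_j'-P_i-P_j .
\end{equation}
Hence $P_k'-P_k$ is a nonzero $2$-torsion class. The values of $z(w-\beta_k)$ at $P_k$ and of $w(z-\alpha_k)$ at $P'_k$ are
\begin{equation}\label{eq:res}
r_k=\alpha_{ij}(\beta_{ik}\rho_i-\beta_{jk}\rho_j),\qquad r_k'=\beta_{ij}(\alpha_{ik}\rho_i-\alpha_{jk}\rho_j).
\end{equation}

Let $d$ be the number of coupler curves through nine generic points. The orientation in a single pose only fixes the frame, so $n_1=3d$.

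We often use the following consequence of generic smoothness. In a $k$-dimensional family of generically reduced curves, $k$ generic points cut out a finite reduced set of generic members. A family of smaller dimension has no member through them.

\section{From nodes to coupler curves}\label{sec:nodes}

Let $Z=(Z_1,Z_2,Z_3)$ be a generic triple of points $Z_i=(z_i,w_i)$, and let $C$ be the circle through them. Put
\[
N_i=(z-z_i)(w-w_i),\quad N=N_1N_2N_3,\quad s_i=\frac{z-z_i}{w-w_i},\quad \sigma_k=\frac{z_{ij}}{w_{ij}},
\]
and $m_{ij}=Ns_i/s_j=(z-z_i)^2(w-w_j)^2N_k$. Define the four-dimensional space
\begin{equation}\label{eq:V}
V_Z=\Bigl\{\,cN+\sum_{i\ne j}c_{ij}m_{ij}\ \Bigm|\ c_{ij}\sigma_j=c_{ji}\sigma_i\Bigr\}.
\end{equation}

\begin{theorem}[Nodes to coupler curves]\label{thm:nodes}
The spaces $\PP(V_Z)$, with $Z$ unordered, form a $\PP^3$-bundle birational to $\cC$.
\end{theorem}
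\begin{proof}
The level sets of $s_i/s_j$ are the circles through $Z_i$ and $Z_j$. So $s=(s_1:s_2:s_3)$ is a birational map. It blows up $Z$ and contracts $C$, and it maps $S$ to the toric sextic del Pezzo surface $\Sigma$, whose anticanonical sections are $1$ and the $s_i/s_j$. We have $s(C)=(1/\sigma_i)_i$ and $s(o)=(1:1:1)$.

Put $x_3=\sqrt{\sigma_1/\sigma_2}\,s_1/s_2$ and cyclically, with $x_1x_2x_3=1$. Then $V_Z/N$ is spanned by $1$ and the $x_k+x_k^{-1}$. This system has no base points on $\Sigma$. It is the quotient by the involution $\iota:s_i\mapsto1/(\sigma_is_i)$ onto Cayley's cubic surface, branched only at the four nodes. So a generic member is smooth of genus one, and $\iota$ acts freely on it.

The images of $z_\infty$ and $w_\infty$ are given by the cyclic sums $\sum w_{jk}/s_i=0$ and $\sum z_{jk}s_i=0$, and $\iota$ exchanges them. By (F2), a generic $F\in V_Z$ is a coupler curve. Its singular points are exactly the $Z_i$, so it determines $Z$. These curves therefore fill nine dimensions, while $\cC$ is irreducible of dimension at most nine.
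\end{proof}

\begin{lemma}\label{lem:G}
Let $L_k$ be the line $Z_iZ_j$ and let $\cG=\langle N_1L_1,N_2L_2,N_3L_3\rangle$. Then $V_Z=\langle N\rangle\oplus C\cG$, all members of $\cG$ vanish at $o$, and $N_0C\in\cG$. If $C=zw-1$ and $g=\sum g_iz^i$ has roots $z_1,z_2,z_3$, then $\cG=\langle N_0C,G_1,G_2\rangle$, where
\[
G_1=g_3z^2+g_2z+g_1+g_0zw^2,\qquad G_2=g_3z^2w+g_2+g_1w+g_0w^2 .
\]
\end{lemma}
\begin{proof}
Put $U=(z-z_1)(w-w_2)$ and $U'=(z-z_2)(w-w_1)$. Up to scalars, $L_3=U-U'$ and $C=\sigma_1U-\sigma_2U'$. Hence $N_3L_3C\equiv\sigma_1m_{12}+\sigma_2m_{21}$ modulo $N$. If the $L_k$ are scaled to be barycentric coordinates, then $\sum N_kL_k=-zw+(\text{linear})$. This vanishes on $Z$, so it is a multiple of $N_0C$. For $C=zw-1$ and monic $g$ we have $L_1=z+z_2z_3w-z_2-z_3$, and expanding gives $N_1L_1\equiv G_2-G_1/z_1$ modulo $N_0C$.
\end{proof}

To allow nodes at infinity, replace $z-z_i$ by $\zeta_iz-z_i$ and $w-w_i$ by $\omega_iw-w_i$, and read differences as determinants. Then \eqref{eq:V} holds with
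\begin{equation}\label{eq:sigma}
\sigma_k=\frac{\omega_k\,z_{ij}}{\zeta_k\,w_{ij}}.
\end{equation}
Now let $Z$ move along an arc. Bars denote limits, and $\bar Z$ is the limit subscheme of length three. The limit space $\bar V$ contains $\bar N$, $N_0\bar C^2$ and $\bar C\bar\cG$.

\begin{lemma}\label{lem:limits}\leavevmode
\begin{enumerate}
\item[(a)] If the $\bar Z_i$ are distinct and not all on one ruling, then $\bar V$ is given by \eqref{eq:V} with the limits of the ratios $(\sigma_i:\sigma_j)$.
\item[(b)] If $\bar Z$ lies in a ruling $\ell$, then $\ell^2$ divides every member of $\bar V$.
\item[(c)] If $\bar C$ is smooth and misses $o$, then $\bar V$ depends only on $\bar Z$.
\item[(d)] Suppose that, after an automorphism of each factor of $S$, we have $\bar Z_3=(\infty,\infty)$, and $Z_1,Z_2$ collide at $(0,0)$ along the line $\lambda=0$. Then the quadratic part at $(0,0)$ of any $F\in\bar V$ is a multiple of $\lambda^2$. If it vanishes, the cubic part is $\lambda(e_0z^2+e_1zw+e_2w^2)$ with $e_0e_1e_2=0$.
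\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $s$ stays birational, so $N$ and the $m_{ij}$ stay independent.

(b) Let $\mathcal A$ be spanned by the three forms $(z-z_i)(w-w_j)(w-w_k)$, and let $\mathcal A'$ be its mirror image. Then $\mathcal A\mathcal A'=\langle N,m_{ij}\rangle$ has dimension seven. Take $\ell=\{z=0\}$. By B\'ezout's theorem $z$ divides both limits. Thus $\bar{\mathcal A}=z\langle1,w,w^2\rangle$ and, in suitable coordinates, $\bar{\mathcal A}'/\ell$ is $\langle1,z,w\rangle$ or $\langle1,z+w,zw\rangle$. In either case $\bar{\mathcal A}\bar{\mathcal A}'$ has dimension at least seven, so it is the limit of $\mathcal A\mathcal A'$.

(c) Affine changes of $z$ and $w$ make $C=zw-1$ along the whole arc. On $C$ the forms $G_1,G_2$ restrict to $g/z$ and $g/z^2$, and $N$ does not vanish identically. So the basis in Lemma~\ref{lem:G} stays independent for every $g\ne0$.

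(d) Let $\mathcal U=\langle U,U'\rangle$. Along the arc,
\[
F=N_3\,q+(z-z_1)(z-z_2)(w-w_3)^2\,u+(w-w_1)(w-w_2)(z-z_3)^2\,u',
\]
with $q=c_{12}U^2+cUU'+c_{21}U'^2$, $u=c_{13}U+c_{23}U'$ and $u'=c_{32}U+c_{31}U'$. By \eqref{eq:V}, $c_{12}c_{23}c_{31}=c_{21}c_{32}c_{13}$. This says that $q$, $uu'$ and $UU'$ are dependent in $\Sym^2\mathcal U$, a condition preserved by automorphisms of the factors.

In the limit $\mathcal U=\langle\lambda,zw\rangle$, $UU'=z^2w^2$ and $F=q+z^2u+w^2u'$. This sum is still direct, so $q,u,u'$ converge. Write $q=q_0\lambda^2+e_1\lambda zw+\cdots$, $u=e_0\lambda+\cdots$ and $u'=e_2\lambda+\cdots$. If $q_0=0$, the dependence reads $e_0e_1e_2=0$.
\end{proof}

\section{Reducible coupler curves}\label{sec:class}

A \emph{boundary divisor} is a prime divisor on the normalization $\cC^\nu$ whose generic member $F$ is reducible or nonreduced. Here are five of them. In each case $F$ has two components $K$ and $K'$, which we list in this order.

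\medskip\noindent$\cB_1$. The triple $Z$ is generic and $F=CG$ with $G\in\cG$.

\medskip\noindent$\cB_2$. The triple $Z$ is generic and $F=N(\sum y_i\sigma_is_i)(\sum y_i/s_i)=AB$, with $y\in\PP^2$. The factors have bidegrees $(1,2)$ and $(2,1)$.

\medskip\noindent$\cB_3$. This lies over the exceptional divisor of the blow-up of $\{z_{12}=\zeta_3=0\}$. Here $F=\ell F'$ with $\ell=\{z=z_1\}$. Translating $z_1$ to $0$, we read from \eqref{eq:V} that, up to signs,
\begin{equation}\label{eq:B3}
F'=z^2u^2l+zuq+ml',\qquad u=w-w_3,\quad m=(w-w_1)(w-w_2),
\end{equation}
where
\begin{gather*}
q=c_{12}(w-w_2)^2+cm+c_{21}(w-w_1)^2,\\
l=c_{13}(w-w_2)+c_{23}(w-w_1),\qquad l'=c_{31}(w-w_1)+c_{32}(w-w_2).
\end{gather*}
Since $\sigma_1/\sigma_2=u(w_1)/u(w_2)$ and $\sigma_3$ is free, the conditions in \eqref{eq:V} say that $q$ and $ll'$ lie in the pencil of quadratics $\cP=\langle m,u\rangle$. The generic $F$ is nodal, and $F'$ has genus one.

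\medskip\noindent$\cB_4$. This lies over the exceptional divisor of the blow-up of $\{z_{12}=\omega_1=0\}$. Here $F=\ell F'$, where $F'$ is rational of bidegree $(2,3)$, with nodes at $Z_1=\ell\cap w_\infty$ and at $Z_3$. The remaining point of $\ell\cap F'$ is $Z_2$.

\medskip\noindent$\cB_5$. This lies over $\{\zeta_1=0\}$, where $c_{21}=c_{31}=0$. Here $F=z_\infty F'$, where $F'$ is rational of bidegree $(2,3)$, with nodes at $Z_2$ and $Z_3$. The coefficient of $z^2$ in $F'$ is
\begin{equation}\label{eq:B5}
\kappa=(w-w_1)\bigl[c_{23}(w-w_3)^2+c(w-w_2)(w-w_3)+c_{32}(w-w_2)^2\bigr],\qquad c_{23}w_{13}=c_{32}w_{12},
\end{equation}
and $c_{12},c_{13}$ are free. The generic $F$ is nodal.

\begin{theorem}\label{thm:class}
The boundary divisors are $\cB_1,\dots,\cB_5$ and the mirror images of $\cB_3,\cB_4,\cB_5$.
\end{theorem}
\begin{proof}
Extend the valuation of a boundary divisor to the cover on which the nodes are ordered. Its generic member $F$ depends on eight parameters.

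\emph{Step 1: the valuation is trivial on functions of $Z$.} Then $F\in V_Z$ with $Z$ generic. If $C$ divides $F$, we get $\cB_1$. Otherwise the corresponding curve on $\Sigma$ is reducible or nonreduced, hence singular. So it comes from a plane which is tangent to Cayley's cubic or passes through a node. A generic plane through a node gives a curve with a single node, which is irreducible. The tangent planes form an irreducible surface, which must be the family $\cB_2$.

From now on the valuation is nontrivial on functions of $Z$. Then $\bar Z$, $\bar C$ and $\bar V$ together depend on at most five parameters. So $\bar V$ depends on exactly five, and $F$ is generic in $\bar V$.

\emph{Step 2: the shape of $F$.} A fixed component of $\bar V$ divides $\bar N$, so it is a ruling. It also divides $N_0\bar C^2$, so there is at most one finite fixed ruling in each direction. If the moving part were composed with a pencil, $F$ would consist of rulings or of three circles in a pencil, and would have at most seven parameters. By Bertini's theorem, the moving part $F'$ is irreducible, and
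\begin{equation}\tag{$*$}
\text{every member of the moving system is singular at the singular points of }F'.
\end{equation}
Counting parameters leaves the following shapes, up to mirror image. Here $\ell$ is vertical and $\ell'$ is horizontal:
\[
\ell\cdot(2,3),\qquad \ell\ell'\cdot(2,2),\qquad \ell z_\infty\cdot(1,3),\qquad \ell^2\cdot(1,3).
\]

In the last case $F$ would be a generic curve of its shape. In the coordinates (F1), the $\beta_i$ then have generic limits, $\alpha_{12}\to0$ and $\alpha_{13}\not\to0$. The values $r_1,r_2,r_3,r_3'$ in \eqref{eq:res} stay bounded, and $r_3\not\to0$. So $\rho$ is unbounded, and its leading coefficient $\bar\rho\ne0$ satisfies
\[
\beta_{21}\bar\rho_2=\beta_{31}\bar\rho_3,\qquad\beta_{12}\bar\rho_1=\beta_{32}\bar\rho_3,\qquad\bar\rho_1=\bar\rho_2 .
\]
This forces $\beta_{31}+\beta_{32}=0$, a contradiction. Thus $F$ is reduced. By Lemma~\ref{lem:limits}(b), $\bar Z$ lies in no ruling. We shall use that a point where $k$ nodes collide has $\delta$-invariant at least $k$.

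\emph{Step 3: $F'$ has geometric genus one.} The stable limit is then a smooth curve $\bar E$ with rational trees attached. The involution $\tau$ and the pole divisor $D$ specialize to $\bar E$, and $z\in L(D)$, $w\in L(\tau D)$ there. Such data have $3+3+3$ parameters. A tree containing a vertical ruling is attached at a point $n$ of $\tau D$ with $w\in L(\tau D-n)$, and similarly for a horizontal ruling.

Two rulings therefore leave at most seven parameters; if both are attached at the same point, one more is lost and at most one is gained. One ruling leaves an irreducible family with eight parameters, since $\ell$ passes through the image of $n$. So $F$ is a generic curve of the form \eqref{eq:B3}. It is nodal, so the $\bar Z_i$ are distinct, and $\bar Z$ is generic in $\{z_{12}=\zeta_3=0\}$. By Lemma~\ref{lem:limits}(a), the fifth parameter of $\bar V$ must be the limit of $z_{12}/\zeta_3$. Hence the divisor is $\cB_3$.

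\emph{Step 4: if $F'$ is rational, the $\bar Z_i$ are distinct.} Suppose that two of them collide at $Q$, so that $F$ is not nodal. If $F$ has two rulings and one is at infinity, then $F$ is generic of its shape, hence nodal. If it has two finite rulings, then $\bar C=\ell\ell'$. By $(*)$, the singular point of $F'$ is then one of the four singular points of $N_0\bar C$, which leaves seven parameters.

So $F=\ell F'$. The curves of this shape with $F'$ rational and a point with $\delta\ge2$ form a nine-dimensional set $\Xi$, invariant under $\mathrm{PGL}_2\times\mathrm{PGL}_2$.

Suppose that $\bar C$ is smooth. Then $\ell=z_\infty$, and $\bar Z$ meets $z_\infty$. If $o\in\bar C$, then $o\in\bar Z$, so $F$ is a member of $\Xi$ singular at $o$, with at most seven parameters. If $o\notin\bar C$, then $\bar V$ has at most four parameters by Lemma~\ref{lem:limits}(c). So $\bar C$ is singular.

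Suppose that $\bar Z$ is finite. Then $\bar N(o)\ne0$, so $\bar V=\langle\bar N\rangle\oplus\bar C\bar\cG$. Also $\ell$ is finite, so $\bar C=\ell\ell'$. As $\bar Z\not\subset\ell$, the ruling $\ell'$ meets $\bar Z$ and divides $\bar N$. It is then a second fixed ruling, a contradiction.

Thus $F$ has a singular point at infinity. Since it has eight parameters, it is equivalent under $\mathrm{PGL}_2\times\mathrm{PGL}_2$ to a generic member of a component of $\Xi$. There are three kinds.
\begin{itemize}
\item $F'$ has a tacnode $Q$, and $\ell$ is general. Then $\bar Z_3\in\ell$. By Lemma~\ref{lem:limits}(d), the collision is along the tacnodal tangent, which is not a ruling. No singular circle contains such a $\bar Z$.
\item $\ell$ is tangent to $F'$ at $Q$. Then at least one of the two nodes of $F'$ is not on $\bar N$, contrary to $(*)$.
\item $\ell$ passes through a node $Q$ of $F'$. By $(*)$, the other node is $\bar Z_3$. Use the coordinates of Lemma~\ref{lem:limits}(d). As $\bar C$ is singular, $\lambda$ is a ruling. It divides the tangent cone of $F$, so $\lambda=z$. The tangent cone of $F'$ then has a zero coefficient. But $F'$ is a generic member of $\langle z^2,zw,w^2,z^2w,zw^2,w^3\rangle$.
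\end{itemize}
Each case is impossible.

\emph{Step 5: $F'$ is rational and the $\bar Z_i$ are distinct.} Apply Lemma~\ref{lem:limits}(a). If all ratios $\sigma_i/\sigma_j$ had finite nonzero limits, $F$ would have a component of genus one. So at most one of the three ratios does, and $\bar Z$ has at least four parameters.

If $\bar Z$ has five parameters, it is generic in the zero set of one factor in \eqref{eq:sigma}. Up to symmetry, this factor is $\zeta_1$ or $z_{12}$. The first gives $\cB_5$. The second gives $c_{31}=c_{32}=0$, so $(z-z_1)^2$ divides $F$, which is excluded.

If $\bar Z$ has four parameters, one ratio, say $\sigma_1/\sigma_3$, supplies the fifth. So one of $\omega_1,z_{23},\zeta_3,w_{12}$ and one of $\zeta_1,w_{23},\omega_3,z_{12}$ vanish. Of these sixteen pairs:
\begin{itemize}
\item four force a collision or put $\bar Z$ in a ruling;
\item six more involve only one $\sigma_i$, so that all ratios are finite and nonzero;
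\item $(\zeta_3,\zeta_1)$ and $(\omega_1,\omega_3)$ make $F$ divisible by $z_\infty^2$ or $w_\infty^2$;
\item the last four are $(\omega_1,z_{12})$ up to symmetry, and give $\cB_4$ or its mirror image.\qedhere
\end{itemize}
\end{proof}

\section{Bookkeeping on a one-parameter family}\label{sec:book}

Fix generic points $p_0,\dots,p_7$. The members of $\cC^\nu$ through them form a curve which crosses each boundary divisor transversally, at generic points. Let $\Gamma$ be its normalization, and let $\cS\to\Gamma$ be the normalization of the family of curves. To a boundary divisor we attach four numbers:
\begin{itemize}
\item $b$ is the number of its members through the eight points;
\item $b'$ is the number of these with $p_0\in K$ and $p_1\in K'$;
\item $\gamma=(i-j)(\ord_K\phi-\ord_{K'}\phi)$, where $K$ has bidegree $(i,j)$ and
\[
\phi=a_1a_2a_3\,(w-w_*)^2/(z-z_*)^2\qquad(z_*,w_*\text{ generic constants});
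\]
\item $\varepsilon=\sum_k|\ord_Ka_k-\ord_{K'}a_k|$.
\end{itemize}

\begin{proposition}\label{prop:sum}
Summing over all boundary divisors, $4d=\sum\gamma b$ and $n_2=\sum\varepsilon b'$.
\end{proposition}
\begin{proof}
The divisors $H_z=\{z=z_*\}$ and $H_w=\{w=w_*\}$ on $\cS$ satisfy $H_z^2=H_w^2=0$ and $H_zH_w=d$. The function $\phi$ is symmetric in the indices, so it is rational on $\cS$. By \eqref{eq:div},
\[
\dv\phi=2(H_w-H_z)+\sum_K\ord_K(\phi)\,K,
\]
where $K$ runs over all components of fibres. Intersecting with $H_z-H_w$ gives $4d=\sum_K(i_K-j_K)\ord_K\phi$. Irreducible fibres have bidegree $(3,3)$ and contribute nothing.

By (F1), $n_2$ is the degree of the function $a_k(p_0)/a_k(p_1)$ on the triple cover of $\Gamma$ which selects $k$. We count its zeros. By \eqref{eq:div}, the horizontal part of $\dv a_k$ stays at infinity. So the order of $a_k(p_j)$ is the order of $a_k$ along the component containing $p_j$. The two ways of separating $p_0$ from $p_1$ each occur $b'$ times, and together they contribute $\varepsilon b'$.
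\end{proof}

\begin{proposition}\label{prop:weights}
For $\cB_1,\dots,\cB_5$ we have $\gamma=0,1,2,3,1$. For $\cB_1,\dots,\cB_4$ we have $\varepsilon=2,1,2,3$.
\end{proposition}
\begin{proof}
First consider the nodal types $\cB_1,\cB_2,\cB_3,\cB_5$, with local equation $t=0$. Normalization separates the branches at the $Z_i$. There remain $e=1,2,1,2$ points of $K\cap K'$, respectively.

At these points $\partial F/\partial t\ne0$, so $\cS$ is smooth. For $\cB_1$ and $\cB_2$, this is seen on the arcs $CG+tN$ and $AB+tN_0C^2$. For the other two, use
\[
F(z_1,w)=(w-w_1)^2z_{12}z_{13}\bigl[c_{21}z_{12}(w-w_3)+c_{31}z_{13}(w-w_2)\bigr].
\]
On $\cB_3$ the factor $z_{12}$ has order one. On $\cB_5$ both $c_{21}$ and $c_{31}$ have order one, with independent leading coefficients.

Let a function have horizontal divisor $H$. Intersecting its divisor with $K$ shows that its orders along $K$ and $K'$ differ by $H\cdot K/e$. This gives $\gamma=2(i-j)^2/e$. By \eqref{eq:div}, it also gives $\varepsilon$ once we know which $P_i$ and $P'_i$ specialize to $K$.
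\begin{itemize}
\item For $\cB_1$, the circle carries one $P_i$ and one $P_j'$. Contracting the circle gives a smooth fibre in which they meet, so $i\ne j$, because nonzero $2$-torsion stays nonzero. The differences for $a_1,a_2,a_3$ are $1,-1,0$ in some order.
\item For $\cB_2$, setting $\rho_3=0$ in (F1) gives the eight-parameter family
\begin{equation}\label{eq:AB}
A:\ z=\alpha_3+\frac{\rho_2\alpha_{23}\beta_{21}}{w-\beta_1}+\frac{\rho_1\alpha_{13}\beta_{12}}{w-\beta_2},\qquad
B:\ w=\beta_3+\frac{\rho_2\beta_{23}\alpha_{21}}{z-\alpha_1}+\frac{\rho_1\beta_{13}\alpha_{12}}{z-\alpha_2}.
\end{equation}
By Theorem~\ref{thm:class}, this divisor is $\cB_2$. The curve $A$ carries $P_1,P_2,P_3'$, and the differences are $0,0,-1$.
\item For $\cB_3$, the ruling carries a single $P_i'$. The differences are $0,1,1$.
\end{itemize}

For $\cB_4$, use the birational coordinates $\alpha=(z_1,z_1+t,z_1+t\lambda)$ and $\rho=\rho'/t$, and let $t\to0$. With $a=a'/t$, we obtain a rational component
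\[
\textstyle\sum a'_i=0,\quad\sum\rho_i'/a_i'=1,\qquad z=z_1+a_2'+\lambda a_3',\quad w=\sum\beta_i\rho_i'/a_i'.
\]
It has bidegree $(2,3)$, and it determines the eight parameters up to finitely many choices. There is also a component on which $z=z_1$ and the $a_i$ are finite and nonzero. Indeed, for any $w$, the equations
\[
\textstyle\sum a_i=1,\qquad\sum\rho_i'/a_i=t,\qquad\sum\beta_i\rho_i'/a_i=tw
\]
have a simple solution at $t=0$. By Theorem~\ref{thm:class}, the divisor $t=0$ is $\cB_4$. Since the $\beta_i$ are distinct, $t$ remains a local equation modulo $S_3$. Each $a_k$ has order $0$ on $\ell$ and $-1$ on $F'$, so $\gamma=\varepsilon=3$.
\end{proof}

\section{Boundary details}\label{sec:details}

\begin{proposition}\label{prop:census}
The numbers $b$ and $b'$ are as follows.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&b&b'\\\hline
\cB_1&\binom82 3+\binom83 4=308&\binom61 3+\binom62 4=78\\
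\cB_2&2\binom83 10+\binom84 18=2380&2\binom62 10+\binom63 18=660\\
\cB_3&39+8\cdot56=487&56\\
\cB_4&48+8\cdot12=144&12\\
\cB_5&288&0
\end{array}
\]
\end{proposition}
The binomial coefficients and the factors $8$ distribute the points between the components. We now derive the other numbers.

\subsection{The divisor $\cB_1$}
Write $G=\sum d_{ij}z^iw^j$ with $d_{22}=0$, and call $f=(-d_{02}/d_{12},-d_{20}/d_{21})$ its \emph{focus}. The basis in Lemma~\ref{lem:G} shows that $C\cap G=Z\cup\{f\}$. The condition $f\in G$ is the irreducible cubic
\[
d_{11}d_{20}d_{02}-d_{10}d_{21}d_{02}-d_{01}d_{12}d_{20}+d_{00}d_{12}d_{21}=0 .
\]
By dimension, $\cB_1$ is birational to the variety of pairs $(C,G)$ with $f\in C\cap G$. So there are $3$ members with two given points on $C$ and six on $G$.

Fixing one coordinate of $f$ reduces the cubic to an irreducible quadric. So the foci of the curves $G$ through five points trace a curve of bidegree $(2,2)$. It meets the circle through the other three points $4$ times.

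\subsection{The divisor $\cB_2$}
We count pairs $(A,B)$, and we may replace the point conditions by generic hyperplanes. Write homogeneously
\[
A=\mu z(\eta_1w-\beta_1)(\eta_2w-\beta_2)-k(w),\qquad B=\mu'w(\xi_1z-\alpha_1)(\xi_2z-\alpha_2)-k'(z),
\]
with quadratics $k=\sum k_iw^i$ and $k'=\sum k'_iz^i$. Then $\alpha_3=(k_2:\mu\eta_1\eta_2)$ and $\beta_3=(k_2':\mu'\xi_1\xi_2)$. Eliminating $\rho_1,\rho_2$ from \eqref{eq:AB} gives
\[
k(\beta_1)\beta_{23}\eta_2\,\alpha_{12}^2=k'(\alpha_1)\alpha_{23}\xi_2\,\beta_{12}^2,\qquad
k(\beta_2)\beta_{13}\eta_1\,\alpha_{12}^2=k'(\alpha_2)\alpha_{13}\xi_1\,\beta_{12}^2 .
\]
Where $\alpha_{12}\beta_{12}\xi_1\xi_2\eta_1\eta_2\ne0$, the only component is the family \eqref{eq:AB}, and it is reduced. We list the other components, up to mirror image and exchange of the indices $1,2$.

On $\alpha_{12}=0$, both equations become $k'(\alpha_1)\,\alpha_{13}\,\xi_1\,\beta_{12}^2=0$. The first three factors give components of multiplicity one. Along the last, put $x=\beta_{12}$ and $y=\alpha_{12}$. The equations read $y^2=x^2H(x,y)$ and $y^2=x^2H(-x,-y)$, with $H$ a unit. The linear part of $H$ is general, because the derivatives of $k$ and $k'$ are free. So the multiplicity is $4+2=6$.

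On $\xi_2=0\ne\xi_1$, the first equation becomes $k(\beta_1)k_2'\eta_2^2=0$. The second holds identically when $k_2'=0$ or $\eta_2=0$, but not when $k(\beta_1)=0$. The component $\xi_2=k_2'=0$ has multiplicity one, since $k'_0$ enters only the first of the two linear parts. Along $\xi_2=\eta_2=0$, the first equation has order two. The second has a general linear part, since $k_1$ and $k_1'$ are free. So the multiplicity is two.

Now fix $A$, with an ordering of $\beta_1,\beta_2$, and let $B$ move in a net. The equations have bidegree $(3,3)$ in $(\alpha_1,\alpha_2)\in\PP^1\times\PP^1$. On the diagonal, $k'(\alpha_1)$, $\alpha_{13}$ and $\xi_1$ have $4$, $1$ and $1$ zeros. There are two points with $\xi_i=k_2'=0$. The count is $18-4-1-1-2=10$.

Next let $A$ and $B$ move in pencils. Ordering the roots gives a rational double cover of each pencil, and the equations have bidegree $(6,6)$ on the product. There are four points with $\alpha_{12}=\beta_{12}=0$, four with $\alpha_{12}=\alpha_{13}=0$, four with $\beta_{12}=\beta_{13}=0$, and two with $\xi_i=\eta_i=0$. Each curve appears with two orderings, so the count is $\frac12(72-4\cdot6-4-4-2\cdot2)=18$.

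\subsection{The divisor $\cB_3$}
First let one point lie on $\ell$, which fixes $z_1$. By \eqref{eq:B3}, $F'$ is a general member of
\[
\langle z^2u^2l\rangle\oplus zu\,\cP\oplus l'\,\cP .
\]
This is a rank five subbundle of the space of forms. Its base is the threefold of $(\cP,u,l,l')\in\PP^2\times(\PP^1)^3$ with $uw_\infty,\,ll'\in\cP$. Let $p,u,l,l'$ denote the hyperplane classes. The base has class $(p+u)(p+l+l')$, and the count is the top Segre class
\[
\int(p+u)(p+l+l')\cdot\frac1{1-2u-l}\cdot\frac{1+p-u}{(1-u)^3}\cdot\frac{1+p-l'}{(1-l')^3}.
\]
The coefficient of $ull'$ is $(1+5p+5p^2)(2+3p)+(1+7p+7p^2)(1+3p+3p^2)$. Its coefficient of $p^2$ is $25+31=56$.

For the other count we need a covariant. A binary quartic $\Delta=\sum\Delta_iw^i$ has three involutions which pair off its roots. Let $\Psi(\Delta;x,y)$ be the product of the bilinear equations of their graphs. It is cubic in each of $\Delta,x,y$, and
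\[
\Psi(\Delta;0,\infty)=\Delta_0\Delta_3^2-\Delta_4\Delta_1^2 .
\]
This polynomial is irreducible and does not involve $\Delta_2$. So for distinct $x,y,v$, the polynomial $\Psi(\Delta;x,y)$ stays irreducible on each hyperplane $\Delta(v)=\mathrm{const}$.

The $(2,3)$-curves singular at a point $(\infty,w_3)$ are $z^2u^2l+zuq+k$, where $l,q,k$ are arbitrary of degrees $1,2,3$. They form a $\PP^8$-bundle over the line of $u$, with $h^9=2\cdot2+3=7$ and $h^8u=1$ for the hyperplane class $h$. The coefficients of $\Delta=q^2-4lk$ have class $2h-2u$.

On $\cB_3$ we have $\Delta\in\Sym^2\cP$, so $\Psi(\Delta;w_3,\infty)=0$. This hypersurface is reduced and irreducible: for fixed $u,l,q$, the quartic $\Delta$ fills a hyperplane as above, with $v$ the root of $l$. A generic point of it determines $\cP$. It then determines $z_1$, since translating $z$ adds a multiple of $ul\notin\cP$ to $q$. So the hypersurface is birational to $\cB_3$. The number of members with all eight points on $F'$ is $h^8\bigl(3(2h-2u)+3u\bigr)=39$.

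In the same way, the discriminant of $\Delta$ shows that $6h^8(2h-2u)=72$ rational $(2,3)$-curves through eight points have a node on $z_\infty$.

\subsection{The divisor $\cB_4$}
Here $F'$ determines $\ell$ and $Z$. The $(2,3)$-curves singular at $(z_1,\infty)$ become, with $x=(z-z_1)w$, the plane cubics
\[
c_0x^3+l(z)x^2+q_1(z)x+(z-z_1)q_0(z),\qquad \deg l=1,\quad\deg q_i=2 .
\]
By dimension, $\cB_4$ is birational to the discriminant hypersurface in this $\PP^8$-bundle, which is reduced and irreducible. For fixed $z_1$ it has degree $12$.

When $z_1$ varies, with hyperplane class $a$, we have $h^9=2+2=4$. The coefficients of $x^i$ have class $h+(1-i)a$. The discriminant has degree $12$ and weight $12$ in $x$, so its class is $12h$. The count is $48$.

\subsection{The divisor $\cB_5$}
Regard $\kappa$ as a quartic with a root at $\infty$. By \eqref{eq:B5}, the involution exchanging $w_1$ with $\infty$ and $w_2$ with $w_3$ also exchanges the other two roots. So $\Psi(\kappa;w_2,w_3)=0$. We find the divisor of this section on the closure of the nine-dimensional family of rational $(2,3)$-curves.

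For fixed nodes off $z_\infty$, possibly infinitely near, the linear map $F'\mapsto\kappa$ is onto the cubics. Hence $\Psi$ has a single component where the nodes are finite and distinct. This component is reduced and birational to $\cB_5$. It also follows that $\Psi$ does not vanish identically where $w_2=\infty$ or where the nodes collide.

The reducible curves form three divisors. For the shapes $(1,0)\cdot(1,3)$ and $(1,1)\cdot(1,2)$, the roots of $\kappa$ are independent of $w_2,w_3$. For the shape $(0,1)\cdot(2,2)$, one of $w_2,w_3$ is a simple root and the other is not a root. So $\Psi\ne0$ on all three.

It remains to consider $\zeta_2=0$. There $\kappa(w_2)$ has order two and $\kappa'(w_2)$ has order one, and their leading coefficients are independent coefficients of the tangent cone. So $\Psi$ has order two.

There are $96$ rational $(2,3)$-curves through nine generic points \cite{DI}. Through eight points, we found $48$ with a node on a given horizontal ruling and $72$ with a node on $z_\infty$. Hence
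\[
b=3\cdot96+3\cdot48-2\cdot72=288 .
\]
Finally $b'=0$, since $p_0\notin z_\infty$. This proves Proposition~\ref{prop:census}.\qed

\section{Three or more poses}\label{sec:poses}

Embed poses in $\PP^3$ by $(1:z:\theta:\theta w)$. The quadrics through $I=(0:1:0:0)$ and $J=(0:0:0:1)$ are
\[
\theta^2f(w)+\theta\,b(z,w)+g(z),
\]
with $f,g$ linear and $b=\sum b_{ij}z^iw^j$ bilinear. Expanding \eqref{eq:dyad} shows that the dyads are dense in the fivefold $Q\subset\PP^7$ defined by
\[
\Phi=b_{11}f_0-b_{10}f_1=0,\qquad\Phi'=b_{11}g_0-b_{01}g_1=0 .
\]
Let $Q_M\subset\PP^{7-M}$ be its section by $M$ poses. Then $Q_5$ consists of Burmester's four dyads \cite{Bur}, so $n_5=6$.

\begin{lemma}
The surface $Q_3$ is a smooth quartic del Pezzo surface.
\end{lemma}
\begin{proof}
One pose merely eliminates $b_{00}$, and the singular locus of $Q_1$ consists of five lines. Two further poses avoid these lines. By generic smoothness, they cut $Q_1$ transversally at every quadric which is smooth at both of them. A quadric singular at two poses $\pi,\pi'$ is the pair of planes $\pi\pi'I$ and $\pi\pi'J$, which misses the third pose. So at each point of $Q_3$ the argument applies to some ordering of the poses.
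\end{proof}

\begin{proposition}\label{prop:34}
We have $n_4=30$ and $n_3=201$.
\end{proposition}
\begin{proof}
A mechanism spans a pencil of quadrics on which $\Phi$ and $\Phi'$ are proportional. Such pencils form a reduced irreducible tenfold in $\Gr(2,8)$, birational to the space of mechanisms. Let $T$ be the dual tautological bundle, with Chern classes $c_1,c_2$. The coefficients of $f,b,g$ are sections of $T$.

Blow up the loci $f=0$ and $g=0$, each of which has normal bundle $T\oplus T$. Let $e,e'$ be the exceptional classes and $s,s'$ their equations. From now on, write the pencil as $(sf,b,s'g)$. The proportionality condition is the degeneracy of a map $\cO(e)\oplus\cO(e')\to\Sym^2T$. It does not involve $s$ or $s'$, so it has no component in the exceptional divisors. By the Porteous formula \cite[\S14.4]{Ful}, it defines a variety $W$ of class
\[
[W]=2c_1^2+4c_2-3c_1(e+e')+e^2+ee'+e'^2 .
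\]
The coupler curve is the resultant in $\theta$, divided by $ss'$:
\[
F=ss'(f\wedge g)^2-(f\wedge b)(b\wedge g),\qquad\text{of class }H=2c_1-e-e'.
\]
Restrict to $\Gr(2,8-M)$, where the two centres are disjoint. For $M=4$ they are points, and
\[
[W]H^2=4(2\cdot2+4\cdot1)-2=30 .
\]
For $M=3$ they are planes, and $c_1^2e^4=c_2e^4=-1$, $c_1e^5=-2$, $e^6=-1$. With $c_1^6=5$ and $c_1^4c_2=2$, we get
\[
[W]H^4=16(2\cdot5+4\cdot2)+2(-54+22-1)=222 .
\]

It remains to find the points where $F\equiv0$. A pencil with a common plane is a plane times the planes through a line. For $M=4$, none of these contains $I$, $J$ and the poses. For $M=3$ there are ten, with three of the five points on the plane and two on the line. None of the ten lies on a centre. Off the exceptional divisors, these are the only pencils with $F\equiv0$.

On $s=0$, the identity $F\equiv0$ means $b\wedge g\equiv0$ or $f\wedge b\equiv0$. The first gives a common plane, and so does the second if $s'=0$. Otherwise there are two cases.
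\begin{itemize}
\item $f$ and $b$ take values in a fixed line of $T$. Then the pencil contains a quadric $g(z)$, which cannot contain three poses.
\item $b=l(z)f$ with $l$ linear and $f_0,f_1$ independent. Then $\theta\,l(z)$ and $\theta w\,l(z)$ both agree with linear functions of $z$ at three generic poses. This forces $l=0$ and then $g=0$.
\end{itemize}
So there are no base points on $s=0$, nor on $s'=0$. Away from the ten pencils, each pose imposes two conditions and each point imposes one. Hence all other solutions are generic mechanisms, counted once. In particular $n_4=30$.

Let $M=3$. At each of the ten pencils, the coefficients of $F$ generate the maximal ideal. To see this, write a tangent vector as $\langle xy_1+tq_1,\,xy_2+tq_2\rangle$, with $x,y_1,y_2$ linear. To first order, $F$ is $t$ times the equation of the image in $S$ of the line $y_1=y_2=0$ and the plane cubic $x=y_2q_1-y_1q_2=0$. It vanishes only if $x$ divides $y_2q_1-y_1q_2$. The tangent vector is then a motion of the plane and the line, and the five points force it to be zero.

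Each pencil therefore absorbs the multiplicity of $W$ there \cite[\S4.3]{Ful}.
\begin{itemize}
\item For the line $IJ$, the forms $\Phi,\Phi'$ restrict to independent squares. The pencil is not in $W$.
\item For the three planes through $I$ and $J$, they restrict to proportional forms with distinct roots. The pencil is an ordinary secant of $Q_3$, where $W$ is smooth.
\item The other six pencils consist of dyads with $r=0$, so they are lines on $Q_3$. These are $(-1)$-curves, hence reduced points of the Fano scheme. So the six entries of the $3\times2$ matrix defining $W$ are local coordinates, and $W$ has multiplicity three.
\end{itemize}
Thus $n_3=222-3-6\cdot3=201$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
Theorem~\ref{thm:class} and Propositions~\ref{prop:sum}, \ref{prop:weights} and \ref{prop:census} give the two sums displayed in the introduction. Hence $d=1442$, $n_1=4326$ and $n_2=1112$. The remaining values were found in this section.
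\end{proof}

\section{The Galois group of Alt's problem}\label{sec:galois}

The Galois group equals the monodromy group \cite{Har} of the projection to $S^9$ from the variety $\mathcal I$ of tuples $(F,p_1,\dots,p_9)$ with $F\in\cC^\nu$ and $p_i\in F$. We use the uniform position theorem \cite[Ch.~III]{ACGH}. It states that the hyperplane sections of an irreducible nondegenerate curve have full symmetric monodromy, and that a generic section is in linearly general position.

\begin{lemma}\label{lem:two}
Two generic coupler curves meet in $18$ points, with monodromy $S_{18}$. Consequently the Galois group is $2$-transitive on coupler curves.
\end{lemma}
\begin{proof}
Fix a generic $F'$ and let $F$ vary in $V_Z$. The involution $\iota$ contracts $C$ to $o$. Since $F'$ meets $C$ and misses $o$, it is not $\iota$-invariant. So $V_Z$ maps $F'$ birationally to a space curve of degree $18$, and uniform position applies. Hence the pairs of distinct curves with nine ordered common points have a single component dominating $S^9$.
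\end{proof}

We now define two divisors in $\mathcal I$, with images $D_1,D_2\subset S^9$.

\medskip\noindent\emph{The divisor $R_1$.} Let $F$ be generic, with normalization $E$. The tangent space to $\cC$ at $F$ is a nine-dimensional space of sections of a line bundle of degree $18-6=12$ on $E$. It has no base points: $V_Z$ has none away from the nodes, and translations move the branches at the nodes. By degree, it maps $E$ birationally into $\PP^8$. Let $R_1$ be the closure of the locus where the $p_i$ are nine points of a generic hyperplane section.

The Jacobian of $\mathcal I\to S^9$ vanishes simply along $R_1$, because the hyperplane is transverse to $E$. Moreover $D_1$ is a divisor. If it were not, $p_9$ would stay fixed as $F$ moves through the generic points $p_1,\dots,p_8$. Two members of this family form a generic pair. By Lemma~\ref{lem:two}, all their $18$ common points would then lie in a hyperplane section of degree $12$. So the projection is simply ramified along $R_1$.

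\medskip\noindent\emph{The divisor $R_2$.} A labeling is an ordering of the roots $\alpha_i$ of $F(z,\infty)$. By Lemma~\ref{lem:G}, this cubic ranges over $\langle g,z,z^2\rangle$ as $F$ ranges over $V_Z$. So its discriminant vanishes simply along a divisor of $\cC^\nu$ whose generic member is not divisible by $C$. Adding multiples of $N_0C^2$ does not change the cubic. It follows that the generic member has genus one and three ordinary nodes, so that $\cC^\nu\to\PP^{15}$ is an immersion there.

Let $R_2$ consist of these curves with nine arbitrary points. Then $F$ is a simple solution. A loop around $D_2$ fixes it and transposes two of its $\alpha_i$.

\begin{lemma}\label{lem:alone}
Over a generic point of $D_1$ or $D_2$, every solution $F'$ other than the distinguished curve $F$ is simple and is a generic point of $\cC$.
\end{lemma}
\begin{proof}
Call the divisor $D$. The evaluations at the $p_i$ satisfy one linear relation on the tangent space of the family in which $F$ moves, and all its coefficients $\lambda_i$ are nonzero. Differentiating $F(p_i)=0$ shows that $(\lambda_i\,dF(p_i))_i$ spans the conormal space of $D$.

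Suppose that $F'$ is not generic, or is singular at some $p_i$. It is reduced by Theorem~\ref{thm:class}, since it passes through eight generic points. As $\dim D=17$, each $p_i$ which is smooth on $F'$ moves freely along $F'$ within $D$. So $F'$ is tangent to $F$ at each such point.

Suppose instead that $F'$ is generic and smooth at all $p_i$, but is not a simple solution. Its evaluations then satisfy a relation, which gives a nonzero conormal vector $(\lambda_i'\,dF'(p_i))_i$. Again $F'$ is tangent to $F$ at every $p_i$.

In both cases $F'$ meets $F$ at least doubly at nine points. As $F\cdot F'=18$, we get $2\sum p_i\sim\cO_E(3,3)$. But the class of $\sum p_i$ is not constant for fixed $F$. On $R_2$ the points are arbitrary, and on $R_1$ the three residual points of the section are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
By Lemma~\ref{lem:alone}, a loop around $D_1$ acts on the coupler curves as a transposition. With Lemma~\ref{lem:two}, this gives $S_{1442}$.

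A loop around $D_2$ transposes two labels of one curve and fixes all other labels and curves. The space of labeled mechanisms with nine points is irreducible, so the stabilizer of this curve induces all of $S_3$ on its labels. The conjugates of the loop therefore generate $(S_3)^{1442}$, and the group is $S_3\wr S_{1442}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alt} H.~Alt, \"Uber die Erzeugung gegebener ebener Kurven mit Hilfe des Gelenkvierecks, \emph{Z. Angew. Math. Mech.} 3 (1923).
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem{AV} D.~Avritzer and I.~Vainsencher, Compactifying the space of elliptic quartic curves, in \emph{Complex Projective Geometry}, Cambridge Univ. Press, 1992.
\bibitem{BHMMW} D.~Brake, J.~Hauenstein, A.~Murray, D.~Myszka and C.~Wampler, The complete solution of Alt--Burmester synthesis problems for four-bar linkages, \emph{J. Mechanisms Robotics} 8 (2016).
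\bibitem{Br} T.~Brysiewicz, Alt's problem, arXiv:2609.22003.
\bibitem{Bur} L.~Burmester, \emph{Lehrbuch der Kinematik}, Leipzig, 1888.
\bibitem{CH} L.~Caporaso and J.~Harris, Enumerating curves on rational surfaces: the rational fibration method, arXiv:alg-geom/9608023; Parameter spaces for curves on surfaces and enumeration of rational curves, arXiv:alg-geom/9608024.
\bibitem{Cay} A.~Cayley, On three-bar motion, \emph{Proc. London Math. Soc.} 7 (1876).
\bibitem{DI} P.~Di Francesco and C.~Itzykson, Quantum intersection rings, in \emph{The Moduli Space of Curves}, Birkh\"auser, 1995.
\bibitem{DKPR} T.~Duff, V.~Korotynskiy, T.~Pajdla and M.~Regan, Using monodromy to recover symmetries of polynomial systems, arXiv:2312.12685.
\bibitem{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{Har} J.~Harris, Galois groups of enumerative problems, \emph{Duke Math. J.} 46 (1979).
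\bibitem{HRS} J.~Hauenstein, J.~Rodriguez and F.~Sottile, Numerical computation of Galois groups, arXiv:1605.07806.
\bibitem{Rob} S.~Roberts, On three-bar motion in plane space, \emph{Proc. London Math. Soc.} 7 (1875).
\bibitem{WMS} C.~Wampler, A.~Morgan and A.~Sommese, Complete solution of the nine-point path synthesis problem for four-bar linkages, \emph{J. Mech. Design} 114 (1992).
\end{thebibliography}
\end{document}
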